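\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\trdeg}{trdeg}
\newcommand{\Ms}{\mathcal{M}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\As}{\mathcal{A}}
\newcommand{\Bs}{\mathcal{B}}
\newcommand{\Cs}{\mathcal{C}}
\newcommand{\Ps}{\mathcal{P}}
\newcommand{\Is}{\mathcal{I}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Nb}{\overline{N}}

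\title{A truncated second main theorem with $p$-adic moving targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a transcendental meromorphic function over a complete algebraically closed non-archimedean field of characteristic zero, such as $\mathbb{C}_p$. We prove the analog of Yamanoi's second main theorem, with truncation level one and coefficient $q-2-\epsilon$, for any $q$ small functions outside a finite set that depends only on $f$. This set is empty unless $f$ satisfies an algebraic differential equation with small coefficients. For solutions of such equations, we show that only finitely many small functions are ramified, and we bound their number in terms of the order and the degree of the equation. It follows that the sum of the truncated defects of any $f$, taken over all small functions, is finite.
\end{abstract}

\maketitle

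\section{Introduction}

\subsection{The second main theorem for small functions}
Let $f$ be a transcendental meromorphic function with characteristic function $T(r,f)$. A meromorphic function $a$ is called small if $T(r,a)=o(T(r,f))$. Write $\Nb(r,a)$ for the counting function of the zeros of $f-a$, each counted once. Over $\mathbb{C}$, Nevanlinna \cite{Nev29} asked whether his second main theorem
\begin{equation}\label{eq: SMT}
(q-2-\epsilon)\,T(r,f)\leq \sum_{i=1}^q \Nb(r,a_i)
\end{equation}
remains true when the distinct constants $a_1,\dots,a_q$ are replaced by distinct small functions. Osgood \cite{Osg85} and Steinmetz \cite{Ste86} proved the weaker inequality in which zeros are counted with multiplicity. The inequality (\ref{eq: SMT}) itself, for $r$ outside a set of finite measure, is a theorem of Yamanoi \cite{Yam04}.

Now let $K$ be a complete algebraically closed non-archimedean field of characteristic zero. For constant targets, (\ref{eq: SMT}) is well known over $K$, see \cite{Bou90}, \cite{HY00}. For small targets it is an open problem, as Yamanoi's proof uses Ahlfors' theory of covering surfaces and does not carry over. The elementary case of three targets gives the coefficient $q/3$ in place of $q-2$, and An--Phuong \cite{AP21} improved this to $2q/5$ for $q\geq 5$. To our knowledge, all earlier bounds lose a fixed proportion of $q$. We obtain the expected coefficient for every $f$, after removing finitely many targets. Let $\Ss$ be the field of small functions and put $\Pro^1(\Ss)=\Ss\cup\{\infty\}$.

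\begin{thm}[Theorem \ref{thm: main}]\label{intro: main}
Let $f$ be a transcendental meromorphic function on $K$. There is a finite set $E\subset \Pro^1(\Ss)$ such that, for all distinct $a_1,\dots,a_q\in \Pro^1(\Ss)\setminus E$ and all $\epsilon>0$,
\[ (q-2-\epsilon)\,T(r,f)\leq \sum_{i=1}^q \Nb(r,a_i) \]
for every sufficiently large $r$.
\end{thm}

The set $E$ depends neither on $q$ nor on $\epsilon$. There is no hypothesis on the residue characteristic or on the growth of $f$, and there is no exceptional set of radii. The theorem falls short of the exact analog of Yamanoi's theorem in one respect: when $f$ satisfies an algebraic differential equation over $\Ss$, we do not prove that $E$ can be taken to be empty. For all other functions we do.

\begin{thm}[Theorem \ref{thm: transcendental}]\label{intro: transcendental}
If $f,f',f'',\dots$ are algebraically independent over $\Ss$, then Theorem \ref{intro: main} holds with $E=\emptyset$.
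\end{thm}

For this, we construct a differential polynomial that vanishes to high order wherever $f$ is tangent to one of the $a_i$. Auxiliary differential polynomials were used for moving targets by Osgood \cite{Osg85}, and their construction by a dimension count is familiar from the work of Green--Griffiths \cite{GG80} and Demailly \cite{Dem11}. As usual, this method says nothing about the functions that annihilate the auxiliary polynomial. These are the main subject of the paper.

\subsection{Ramification of solutions of differential equations}
Let $\Nb_{\geq 2}(r,a)$ count the multiple zeros of $f-a$, each of them once. We say that $a$ is \textbf{ramified} if $\Nb_{\geq 2}(r,a)$ is not $o(T(r,f))$.

\begin{thm}[Theorem \ref{thm: unramified}, Proposition \ref{prop: finitely many critical}]\label{intro: algebraic}
Suppose that $P(f,f',\dots,f^{(n)})=0$, where $P\in \Ss[Y_0,\dots,Y_n]$ is irreducible of degree $D$ and $n$ is minimal. Then at most $D^{n+1}$ elements of $\Ss$ are ramified.
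\end{thm}

More precisely, $a$ can be ramified only if the hyperplane $Y_0=a$ is a limit of tangent hyperplanes of the hypersurface $P=0$ at some point of that hypersurface, see Definition \ref{def: critical}.

The key idea is to replace the discrete set of multiple zeros of $f-a$ by an algebraic family, and to compute the dimension of this family in two ways. If $a$ is ramified, the Taylor expansions of $f$ at a positive proportion of these points are described by a single power series
\[ y\in \kappa[[\tau]], \]
where $\kappa$ is a finitely generated extension of $\Ss$ (Proposition \ref{prop: generic series}). If the transcendence degree of $\kappa$ were less than $n-1$, some polynomial in $f,\dots,f^{(n-1)}$ would have more zeros than Jensen's formula allows. Hence $y$ depends on $n-1$ parameters. Differentiating with respect to these parameters and to the base point gives a full set of solutions of the linearized equation, and they all vanish at $\tau=0$. This determines the limit of the tangent hyperplane. Finiteness then follows from an algebraic form of Sard's theorem.

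To deduce Theorem \ref{intro: main}, we combine this with Steinmetz' Wronskian, which proves (\ref{eq: SMT}) with truncation at some high level. For unramified targets, all finite truncation levels give the same counting function up to $o(T(r,f))$.

\subsection{Application to the defect relation}
The truncated defect of $a\in\Pro^1(\Ss)$ is
\[ \Theta(a,f)=1-\limsup_{r\to\infty}\frac{\Nb(r,a)}{T(r,f)}. \]
An inequality with coefficient $cq$, where $c<1$, gives no bound on the sum of these numbers. From Theorem \ref{intro: main} we get the following.

\begin{cor}[Corollary \ref{cor: defects}]
For every transcendental meromorphic function $f$ on $K$ there is a constant $C$ such that
\[ (q-C)\,T(r,f)\leq \sum_{i=1}^q\Nb(r,a_i)+o(T(r,f)) \]
for all $q$ and all distinct $a_1,\dots,a_q\in\Pro^1(\Ss)$. In particular, $\sum_{a\in\Pro^1(\Ss)}\Theta(a,f)\leq C$.
\end{cor}

\subsection*{Notations and conventions}
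\begin{itemize}
\item The field $K$ is algebraically closed, of characteristic zero, and complete for a non-trivial non-archimedean absolute value. We denote by $\Ms$ the fraction field of the ring of entire functions of a variable $z$ over $K$.
\item We fix $f\in\Ms\setminus K(z)$ and write $f=A/B$, with $A$ and $B$ entire and without common zeros. We abbreviate $T(r,f)$ to $T$.
\item Radii satisfy $r\geq 1$. The symbols $O(1)$ and $o(T)$ refer to $r\to\infty$, with all other data fixed.
\item For $x\in\mathbb{R}$ we put $x^+=\max(x,0)$. We write $(s)_i=s(s-1)\cdots(s-i+1)$.
\item If $F$ is a differential field, $F\{X,Y\}$ is the ring of differential polynomials in $X$ and $Y$ over $F$, and similarly for other sets of variables.
\end{itemize}

\section{Preliminaries}

\subsection{Small functions}
We recall the basic facts of non-archimedean Nevanlinna theory, referring to \cite{HY00} and \cite{Che09}. The Gauss norm $|\sum c_jz^j|_r=\max_j|c_j|r^j$ extends to an absolute value on $\Ms$, and
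\begin{equation}\label{eq: log derivative}
|g'|_r\leq |g|_r/r\leq |g|_r .
\end{equation}
For a function $e\colon K\to\mathbb{R}$ whose support meets each bounded set in a finite set, put
\[ N(r,e)=\sum_{x\in K}e(x)\log^+\frac{r}{\max(1,|x|)}. \]
For a subset $X\subset K$, we write $N(r,X)$ when $e$ is the indicator function of $X$. Jensen's formula reads
\begin{equation}\label{eq: Jensen}
N(r,\ord g)=\log|g|_r-\log|g|_1,\qquad g\in\Ms^\times .
\end{equation}

If $a=\alpha/\beta$ with $\alpha,\beta$ entire and without common zeros, put $\|a\|_r=\max(|\alpha|_r,|\beta|_r)$ and $T(r,a)=\log\|a\|_r$. This is well defined up to an additive constant. For $a=\infty$ we take $(\alpha,\beta)=(1,0)$. The small functions form a differential subfield $\Ss\subset \Ms$. It contains $K(z)$, because $\log r=o(T)$. Every element of $\Ms$ that is algebraic over $\Ss$ is small, so $f$ is transcendental over $\Ss$. If $a\in\Ss^\times$, then $\alpha$ and $\beta$ are small, and
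\[ \log|a|_r=o(T),\qquad N(r,|\ord a|)=o(T). \]

\begin{definition}
For $a=\alpha/\beta\in\Pro^1(\Ss)$, we put
\[ U_a=\beta A-\alpha B,\qquad \mu_a(x)=\ord_xU_a,\qquad m(r,a)=\log\frac{\|f\|_r\|a\|_r}{|U_a|_r}\geq 0, \]
and
\[ \Nb(r,a)=N(r,\{\mu_a\geq 1\}),\qquad \Nb_{\geq 2}(r,a)=N(r,\{\mu_a\geq 2\}). \]
\end{definition}

For $a\neq\infty$ we have $\mu_a=(\ord(f-a))^+$ away from the zeros of $\beta$, and $\mu_\infty$ is the order of pole of $f$. So these counting functions agree with those of the introduction up to $o(T)$. Jensen's formula gives the first main theorem
\begin{equation}\label{eq: FMT}
m(r,a)+N(r,\mu_a)=T+o(T).
\end{equation}

\begin{lemma}\label{lemma: zero bound}
Let $g\neq 0$ be a polynomial of degree at most $L$ in $f,f',\dots,f^{(k)}$ with coefficients in $\Ss$. Then for every $M\geq 1$,
\[ N(r,\{\ord g\geq M\})\leq \frac{(k+1)L}{M}\,T+o(T). \]
\end{lemma}
\begin{proof}
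For $j\leq k$, the function $B^{k+1}f^{(j)}$ is entire, and its norm is at most $\|f\|_r^{k+1}$ by (\ref{eq: log derivative}). Let $\beta$ be a small entire common denominator of the coefficients of $g$. Then $G=\beta B^{(k+1)L}g$ is entire, $\ord G\geq \ord g$, and $\log|G|_r\leq (k+1)LT+o(T)$. Now apply (\ref{eq: Jensen}) to $G$.
\end{proof}

\subsection{Auxiliary functions}
The following criterion will be used twice.

\begin{lemma}\label{lemma: criterion}
Let $a_1,\dots,a_q\in\Pro^1(\Ss)$ be distinct, let $b,d>0$ and let $M\geq 1$. Suppose that there are $G\in\Ms^\times$ and $e\geq 0$ with $N(r,e)=o(T)$ such that, for each $i$,
\[ \ord G\geq b\,(\mu_{a_i}-M)^+-e,\qquad \log|G|_r\leq d\,T-b\,m(r,a_i)+o(T). \]
Then
\[ (q-d/b)\,T\leq\sum_{i=1}^qN(r,\min(\mu_{a_i},M))+o(T). \]
\end{lemma}
\begin{proof}
Write $a_i=\alpha_i/\beta_i$. For $i\neq j$, the entire function $\Delta_{ij}=\alpha_i\beta_j-\alpha_j\beta_i$ is small and non-zero, and
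\[ \Delta_{ij}A=\alpha_iU_{a_j}-\alpha_jU_{a_i},\qquad \Delta_{ij}B=\beta_iU_{a_j}-\beta_jU_{a_i}. \]
Hence $\min(\mu_{a_i},\mu_{a_j})\leq\ord\Delta_{ij}$ and $\min(m(r,a_i),m(r,a_j))=o(T)$. At each point and at each radius, we apply the hypothesis to the index with the largest contribution. This gives
\begin{align*}
\ord G&\geq b\sum_i(\mu_{a_i}-M)^+-e-b\sum_{i<j}\ord\Delta_{ij},\\
\log|G|_r&\leq d\,T-b\sum_im(r,a_i)+o(T).
\end{align*}
By (\ref{eq: Jensen}), we get
\[ \sum_i\bigl(m(r,a_i)+N(r,(\mu_{a_i}-M)^+)\bigr)\leq (d/b)\,T+o(T). \]
The claim follows from (\ref{eq: FMT}), since $\mu=(\mu-M)^++\min(\mu,M)$.
\end{proof}

\subsection{Truncation at a high level}
The next statement is proved by the method of Steinmetz \cite{Ste86}. We include the short proof in order to keep track of the truncation.

\begin{proposition}\label{prop: Steinmetz}
Let $a_1,\dots,a_q\in\Pro^1(\Ss)$ be distinct and let $\epsilon>0$. There is an integer $M\geq1$ such that
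\[ (q-2-\epsilon)\,T\leq\sum_{i=1}^qN(r,\min(\mu_{a_i},M))+o(T). \]
\end{proposition}
\begin{proof}
Let $V_s\neq 0$ be the $K$-span of the monomials of degree $s$ in $\alpha_1,\beta_1,\dots,\alpha_q,\beta_q$. Its dimension grows at most polynomially in $s$. So we can choose $s$ such that $b=\dim V_s$ and $d=2\dim V_{s+1}$ satisfy $d/b\leq 2+\epsilon$. Since $f\notin\Ss$, the space $W=AV_{s+1}+BV_{s+1}$ has dimension $d$. Let $G\neq0$ be the Wronskian of a basis of $W$. Up to a constant factor, it does not depend on the basis.

For a given $i$, choose a basis whose first $b$ elements lie in $U_{a_i}V_s$. These elements and their derivatives of order less than $d$ vanish to order at least $(\mu_{a_i}-d)^+$, and all entries of the Wronskian matrix are entire. Thus $\ord G\geq b(\mu_{a_i}-d)^+$. By (\ref{eq: log derivative}), the norm of the Wronskian is at most the product of the norms of the basis elements. Hence $\log|G|_r\leq dT-b\,m(r,a_i)+o(T)$, and Lemma \ref{lemma: criterion} applies with $M=d$.
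\end{proof}

\section{Solutions of differential equations}\label{section: algebraic}

In this section, we assume that $f,f',f'',\dots$ are algebraically dependent over $\Ss$. Let $n\geq 1$ be minimal such that $f,\dots,f^{(n)}$ are dependent. Their relations are generated by an irreducible polynomial $P\in\Ss[Y_0,\dots,Y_n]$, whose total degree we denote by $D$. We put $P_i=\partial P/\partial Y_i$ and write $P_i(f)$ for $P_i(f,\dots,f^{(n)})$. Note that $P_n(f)\neq0$.

\subsection{Critical targets}

\begin{definition}\label{def: critical}
Suppose that $P_0(f)\neq 0$, and put
\[ p_i=P_i(f)/P_0(f),\qquad \Cs=\Ss[f,\dots,f^{(n)},p_1,\dots,p_n]\subset\Ms. \]
An element $a\in\Ss$ is \textbf{critical} if $(f-a,p_1,\dots,p_n)$ is a proper ideal of $\Cs$. We denote by $\Crit(f)$ the set of critical elements. If $P_0(f)=0$, we put $\Crit(f)=\emptyset$.
\end{definition}

Geometrically, $\Spec\Cs$ is an affine chart of the conormal variety of the hypersurface $P=0$.

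\begin{proposition}\label{prop: finitely many critical}
The set $\Crit(f)$ has at most $D^{n+1}$ elements.
\end{proposition}
\begin{proof}
We may assume that $P_0(f)\neq0$. View $V=\Spec\Cs$ as a subvariety of $\mathbb{A}^{2n+1}_{\Ss}$, with coordinates $Y_0,\dots,Y_n,p_1,\dots,p_n$. It is the closure of the locus $P_0\neq0$ in the scheme
\[ P=0,\qquad P_0p_i=P_i\quad(1\leq i\leq n). \]
These are $n+1$ equations of degree at most $D$. By B\'ezout's inequality \cite{Hei83}, the degrees of the geometric components of $V$ add up to at most $D^{n+1}$. By the same inequality, the linear section $V\cap\{p_1=\dots=p_n=0\}$ has at most $D^{n+1}$ irreducible components. It therefore suffices to show that, on each such component $Z$, the function $Y_0$ is algebraic over $\Ss$. Indeed, it then takes at most one value in $\Ss$ on $Z$.

The form $\omega=dY_0+\sum_{i\geq1}p_i\,dY_i$ vanishes at the generic point of $V$, because $P_0\omega=dP$. So its pullback to a resolution of singularities $\widetilde V\to V$ is zero. Choose an irreducible subvariety $\widetilde Z\subset\widetilde V$ that dominates $Z$. On $\widetilde Z$ we have $dY_0=\omega=0$. As $\Ss$ has characteristic zero, $Y_0$ is algebraic over $\Ss$ on $\widetilde Z$, and hence on $Z$.
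\end{proof}

The rest of this section is devoted to the following result.

\begin{thm}\label{thm: unramified}
If $a\in\Ss$ is ramified, then $a\in\Crit(f)$.
\end{thm}

\subsection{A measure on the multiple points}
From now on we fix a ramified $a\in\Ss$. Let $X_0$ be the set of points at which $a$ is holomorphic and $f-a$ has a multiple zero. Then $N(r,X_0)=\Nb_{\geq2}(r,a)+o(T)$. Choose radii $r_j\to\infty$ along which $N(r_j,X_0)/T(r_j,f)$ is bounded away from zero, and choose a non-principal ultrafilter $\mathcal{U}$ on the indices. For $X\subset X_0$ put
\[ \rho(X)=\lim_{\mathcal{U}}\frac{N(r_j,X)}{T(r_j,f)}\in[0,1]. \]
This is a finitely additive measure with $\rho(X_0)>0$. We call $X$ \emph{positive} if $\rho(X)>0$, and ``almost everywhere'' refers to $\rho$. We will only take finite unions of null sets. The zeros and poles in $X_0$ of a non-zero small function form a null set.

Let $\As_k=\Ss[f,\dots,f^{(k)}]$ and $\As=\bigcup_k\As_k$. Every element of $\As$ is holomorphic almost everywhere on $X_0$. If $g\in\As_k$ is non-zero and of degree at most $L$, Lemma \ref{lemma: zero bound} gives
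\begin{equation}\label{eq: tight}
\rho(\{x\in X_0:\ord_xg\geq M\})\leq (k+1)L/M.
\end{equation}

For a positive set $X$, let $I(X)\subset\As$ be the ideal of functions that vanish almost everywhere on $X$. The ring $R_X=\As/I(X)$ contains $\Ss$. We define the \textbf{Taylor map}
\[ \Phi\colon\As\longrightarrow R_X[[\tau]],\qquad \Phi(g)=\sum_{j\geq0}\overline{g^{(j)}}\,\frac{\tau^j}{j!}. \]
It is a ring homomorphism, it satisfies $\Phi(g')=\partial_\tau\Phi(g)$, and it sends $\Ss$ into $\Ss[[\tau]]$. Moreover,
\begin{equation}\label{eq: order}
\Phi(g)\in\tau^MR_X[[\tau]]\quad\Longleftrightarrow\quad \ord_xg\geq M\text{ for almost all }x\in X.
\end{equation}
By (\ref{eq: tight}), the map $\Phi$ is injective.

\begin{definition}
A positive set $X$ is \emph{$k$-generic} if every $g\in\As_k\setminus I(X)$ is non-zero almost everywhere on $X$.
\end{definition}

If $X$ is $k$-generic, the image of $\As_k$ in $R_X$ is a domain, and its non-zero elements are not zero divisors in $R_X$. Any positive subset $X'\subset X$ is again $k$-generic, with $I(X')\cap\As_k=I(X)\cap\As_k$.

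\begin{lemma}\label{lemma: generic}
Every positive set contains a $k$-generic set.
\end{lemma}
\begin{proof}
As $\As_k$ is noetherian, we can choose a positive subset $X$ for which $I(X)\cap\As_k$ is maximal. If $g\in\As_k$ vanishes on a positive subset $X'\subset X$, then $g\in I(X')\cap\As_k=I(X)\cap\As_k$.
\end{proof}

\subsection{The generic Taylor series}
We show that for a suitable $X$, the series $\Phi(f)$ depends on finitely many parameters, and we bound the degrees of its coefficients. If $\Bs$ is an $\Ss$-subspace of an $\Ss$-algebra, we write $\Bs^L$ for the span of the products of $L$ elements of $\Bs$, with $\Bs^0=\Ss$.

\begin{proposition}\label{prop: generic series}
There is a positive set $X$ with the following properties.
\begin{enumerate}
\item The ring $R_X$ is a domain, and $\kappa=\Frac R_X$ is finitely generated over $\Ss$.
\item There are a finite-dimensional $\Ss$-subspace $\Bs\subset\kappa$ containing $1$ and elements $\Delta_j\in\kappa^\times$ such that the following holds. If $g$ is a polynomial of degree at most $L$ in $f,\dots,f^{(n-1)}$ over $\Ss$, then the coefficient of $\tau^j$ in $\Phi(g)$ lies in
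\[ \Delta_j^{-1}\Bs^{L+\sigma(j)},\qquad\text{where }\ \sigma(j)=\sum_{i=1}^j\lfloor j/i\rfloor. \]
\end{enumerate}
\end{proposition}

The recursion used in the proof goes back to Hurwitz \cite{Hur89}, see also \cite{DL84}. Denominators of the kind used below appear in the arithmetic study of such series, see \cite{Mah76}.

\begin{proof}
\emph{Step 1: Choice of $X$.} By (\ref{eq: tight}) and finite additivity, there is a positive set $X$ on which each non-zero $P_i(f)$ has constant order $e_i\geq0$. Let $\nu\geq -n$ be the minimum of $e_i-i$ over these $i$. For $0\leq i\leq n$ we can write
\[ \Phi(P_i(f))=\gamma_i\tau^{\nu+i}+\text{higher terms}, \]
with $\gamma_i=0$ if $\nu+i<0$. The \emph{indicial polynomial} is
\[ J(s)=\sum_{i=0}^n\gamma_i\,(s)_i. \]
It is non-zero, and it remains so if $X$ is replaced by a positive subset. Its coefficients come from $\As_{k_0}$, where $k_0=\nu+2n+1>n$.

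By Lemma \ref{lemma: generic}, we may assume that $X$ is $k_0$-generic. The coefficients of $J$ then lie in a domain of characteristic zero, so there is $k\geq k_0$ such that $J(j)\neq0$ for all integers $j>k$. We shrink $X$ once more, so that it is $k$-generic. This does not change $I(X)\cap\As_{k_0}$. Hence the elements $J(j)$ with $j>k$ are not zero divisors in $R_X$.

\emph{Step 2: The recursion.} Write
\[ y=\Phi(f)=\sum_{j\geq 0}c_j\tau^j=y_0+\tau^k\varphi,\qquad y_0=\sum_{j\leq k}c_j\tau^j,\qquad \varphi=\sum_{j\geq1}\varphi_j\tau^j. \]
Let $\Bs$ be the $\Ss$-span of the monomials of degree at most $D$ in $c_0,\dots,c_k$. Let $P^\Phi$ be obtained by applying $\Phi$ to the coefficients of $P$. We evaluate it on a series and its first $n$ derivatives, so that $P^\Phi(y)=0$. We have $(\tau^k\varphi)^{(i)}=\tau^{k-i}\varphi_{[i]}$, where $\varphi_{[i]}=\sum_{j\geq 1}(k+j)_i\,\varphi_j\tau^j$. Taylor's formula gives
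\begin{equation}\label{eq: Taylor}
0=P^\Phi(y_0)+\sum_{i=0}^nP_i^\Phi(y_0)\,\tau^{k-i}\varphi_{[i]}+\tau^{2(k-n)}H(\varphi_{[0]},\dots,\varphi_{[n]}),
\end{equation}
where $H$ is a polynomial. The series $P^\Phi(y_0)$ and $P_i^\Phi(y_0)$, as well as the coefficients of $H$, lie in $\Bs[[\tau]]$.

We have $P_i^\Phi(y_0)\equiv P_i^\Phi(y)$ modulo $\tau^{k+1-n}$, and $k+1-n>\nu+i$. So $P_i^\Phi(y_0)$ also equals $\gamma_i\tau^{\nu+i}$ up to higher terms. In particular, $J(j)\in\Bs$ for every integer $j$. Moreover, $2(k-n)\geq k+\nu+1$. Taking the coefficient of $\tau^{k+\nu+j}$ in (\ref{eq: Taylor}), we find for $j\geq1$ that
\begin{equation}\label{eq: recursion}
J(k+j)\,\varphi_j\in\sum_{l\geq0}\ \sum_{j_1+\dots+j_l<j}\Bs\,\varphi_{j_1}\cdots\varphi_{j_l}.
\end{equation}

The ring $R_X$ is generated over $\Ss$ by the $c_j$, and it embeds in its localization at the elements $J(k+j)$, $j\geq1$. By (\ref{eq: recursion}), this is also a localization of the domain $\Ss[c_0,\dots,c_k]$. This proves (1).

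\emph{Step 3: Denominators.} For $j\geq 0$ put
\[ \Delta_j=\prod_{i=1}^jJ(k+i)^{\lfloor j/i\rfloor},\qquad\Lambda_j=\Delta_j^{-1}\Bs^{\sigma(j)}. \]
Then $1\in\Lambda_j$. Since $\lfloor j/i\rfloor+\lfloor j'/i\rfloor\leq\lfloor(j+j')/i\rfloor$, we have $\Lambda_j\Lambda_{j'}\subset\Lambda_{j+j'}$. In particular, the spaces $\Lambda_j$ increase with $j$. For $j\geq 1$, the quotient $\Delta_j/(J(k+j)\Delta_{j-1})$ is a product of $\sigma(j)-\sigma(j-1)-1$ elements of $\Bs$, so that
\[ J(k+j)^{-1}\Bs\,\Lambda_{j-1}\subset\Lambda_j. \]
By (\ref{eq: recursion}) and induction, we get $\varphi_j\in\Lambda_j$.

For $i<n$, the coefficient of $\tau^j$ in $y^{(i)}$ is an integer multiple of $c_{j+i}$. As $i<k$, it lies in $\Bs\Lambda_j$. Since $\Phi(\Ss)\subset\Ss[[\tau]]$, the coefficient of $\tau^j$ in $\Phi(g)$ lies in $\Bs^L\Lambda_j$. This proves (2).
\end{proof}

We fix $X$ and $\kappa$ as in Proposition \ref{prop: generic series}, and we keep the notation $y$, $\nu$, $\gamma_i$ and $J$ from its proof.

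\subsection{The number of parameters}
The next argument is a dimension count of the type used to prove the algebraicity of formal leaves, as in \cite{Bos01}. It relies on the nearly linear bound $\sigma(j)\leq j(1+\log j)$.

\begin{proposition}\label{prop: parameters}
We have $\trdeg(\kappa/\Ss)\geq n-1$.
\end{proposition}
\begin{proof}
Let $s=\trdeg(\kappa/\Ss)$ and suppose that $s\leq n-2$. There is a constant $c$ such that $\dim_\Ss\Bs^L\leq cL^s$ for all $L\geq1$. Let $W$ be the $\Ss$-vector space of polynomials of degree at most $L$ in $f,\dots,f^{(n-1)}$. By the minimality of $n$,
\[ \dim_\Ss W=\binom{L+n}{n}\geq \frac{L^n}{n!}. \]

The map $\Phi$ is not $\Ss$-linear. However, $W_j=\{g\in W:\Phi(g)\in\tau^j\kappa[[\tau]]\}$ is an $\Ss$-subspace, and on $W_j$ the coefficient of $\tau^j$ is an $\Ss$-linear map with kernel $W_{j+1}$. By Proposition \ref{prop: generic series}(2),
\[ \dim_\Ss W/W_M\leq cM\,(L+\sigma(M))^s. \]
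Fix an integer $\lambda>n/\rho(X)$ and take $M=\lambda L$. As $L\to\infty$, the right-hand side is at most a constant times $L^{n-1}(\log L)^{n-2}$. So for large $L$ there is a non-zero $g\in W_M$. By (\ref{eq: order}) and (\ref{eq: tight}), we get $\rho(X)\leq nL/M=n/\lambda$, a contradiction.
\end{proof}

\subsection{The linearized equation}

\begin{proof}[Proof of Theorem \ref{thm: unramified}]
Consider the $\kappa$-linear differential equation
\begin{equation}\label{eq: linearized}
\sum_{i=0}^n\Phi(P_i(f))\,\partial_\tau^i\,\delta=0,\qquad\delta\in\kappa[[\tau]].
\end{equation}
If a non-zero solution has order $e$ at $\tau=0$, the coefficient of $\tau^{\nu+e}$ shows that $J(e)=0$.

Let $s=\trdeg(\kappa/\Ss)$ and let $\partial_1,\dots,\partial_s$ be a $\kappa$-basis of the derivations of $\kappa$ over $\Ss$. Let $\partial_0$ be an extension to $\kappa$ of the derivation $d/dz$ of $\Ss$. We let these derivations act on $\kappa[[\tau]]$ through the coefficients. The derivations
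\[ \partial_0-\partial_\tau,\ \partial_1,\ \dots,\ \partial_s \]
commute with $\partial_\tau$ and annihilate $\Phi(\Ss)$. Applying them to $P^\Phi(y)=0$, we see that they send $y$ to solutions $\delta_0,\delta_1,\dots,\delta_s$ of (\ref{eq: linearized}).

Put $u=\Phi(f-a)=y-\Phi(a)$. This series is non-zero, and its order $m$ is at least $2$ because $X\subset X_0$. We have
\[ \delta_0=\partial_0u-\partial_\tau u,\qquad\delta_l=\partial_lu\quad(1\leq l\leq s). \]
Thus $\delta_0$ has order exactly $m-1\geq1$, and $\delta_1,\dots,\delta_s$ have order at least $m$. The latter are linearly independent over $\kappa$, since the coefficients of $y$ generate $\kappa$ over $\Ss$. So (\ref{eq: linearized}) has a space of solutions of dimension $s+1$ inside $\tau\kappa[[\tau]]$. The non-zero elements of this space have $s+1$ distinct orders. By Proposition \ref{prop: parameters}, the polynomial $J$ therefore has at least $n$ distinct positive integer roots.

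As $J$ is non-zero of degree at most $n$, it follows that $\gamma_0=J(0)\neq0$. Hence $P_0(f)\neq0$ and $\Phi(P_0(f))$ has order exactly $\nu$, whereas $\Phi(P_i(f))$ has order at least $\nu+i$. Extend $\Phi$ to an embedding $\Frac\As\to\kappa((\tau))$. Then $\Phi(p_i)\in\tau\kappa[[\tau]]$ for $1\leq i\leq n$, and so $\Phi(\Cs)\subset\kappa[[\tau]]$. Setting $\tau=0$, we obtain a ring homomorphism $\Cs\to\kappa$ that annihilates $f-a,p_1,\dots,p_n$. This shows that $a$ is critical.
\end{proof}

\section{Differentially transcendental functions}

We now treat the remaining case.

\begin{thm}\label{thm: transcendental}
Assume that $f,f',f'',\dots$ are algebraically independent over $\Ss$. Then for all distinct $a_1,\dots,a_q\in\Pro^1(\Ss)$ and all $\epsilon>0$,
\[ (q-2-\epsilon)\,T\leq\sum_{i=1}^q\Nb(r,a_i)+o(T). \]
\end{thm}

\subsection{A dimension count}
Write $\Q\{X,Y\}=\Q[X_0,X_1,\dots,Y_0,Y_1,\dots]$, with $\partial X_j=X_{j+1}$ and $\partial Y_j=Y_{j+1}$. We give $X_j$ and $Y_j$ degree $1$ and weight $j$. Fix integers $0<b<k_0\leq d$. Let $\Ps_{k,w}$ be the span of the monomials of weight at most $w$ that have degree $k$ in the $X_j$ and degree $d-k$ in the $Y_j$. Let $\Is_{k,w}\subset\Ps_{k,w}$ consist of those $Q$ such that
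\begin{equation}\label{eq: conditions}
\partial^jQ\in(X_0,\dots,X_{m-1})\qquad\text{for all }m\geq2\text{ and }0\leq j<(m-1)b.
\end{equation}
If $Q\in\Is_{k,w}$ and $U,V$ are entire with $U\neq 0$, then (\ref{eq: conditions}) implies that
\begin{equation}\label{eq: vanishing}
\ord Q(U,V)\geq b\,(\ord U-1)^+.
\end{equation}
We put
\[ \Ps_w=\bigoplus_{k=0}^d\Ps_{k,w},\qquad\Is_w=\bigoplus_{k=k_0}^d\Is_{k,w}. \]

\begin{proposition}\label{prop: count}
Given $q\geq1$ and $\epsilon>0$, one can choose $b,k_0,d$ and $w$ such that
\[ d/b\leq2+\epsilon,\qquad q\cdot\dim(\Ps_w/\Is_w)<\dim\Ps_w. \]
\end{proposition}

The parameter $\ell$ in the proof is the typical number of parts of a large partition, as determined by Erd\H{o}s--Lehner \cite{EL41}. We avoid their asymptotic formula by comparing generating functions at a single point.

\begin{proof}
Let $h_k(w)=\dim\Ps_{k,w}$, which is zero for $w<0$. For $Q\in\Ps_{k,w}$, the class of $\partial^jQ$ modulo $(X_0,\dots,X_{m-1})$ is a polynomial of weight at most $w+j$ in $X_m,X_{m+1},\dots$ and the $Y_i$. Shifting the indices of the $X_i$ by $m$, we see that it lies in a space of dimension $h_k(w+j-mk)$. Hence
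\begin{equation}\label{eq: codimension}
\dim(\Ps_w/\Is_w)\leq\sum_{k<k_0}h_k(w)+\sum_{k\geq k_0}\ \sum_{m\geq2}\ \sum_{0\leq j<(m-1)b}h_k(w+j-mk).
\end{equation}
In the last sum, we have $mk-j>k_0+(m-1)(k_0-b)$.

Let $0<t<1$ and put $\pi_k=\prod_{i>k}(1-t^i)$. Counting pairs of partitions with at most $k$ and at most $d-k$ parts gives
\[ \sum_{w\geq0}h_k(w)t^w=\frac{\pi_k\pi_{d-k}}{(1-t)\pi_0^2}. \]
The numbers $\pi_k$ increase with $k$ and are less than $1$. For even $d$, we deduce from (\ref{eq: codimension}) that
\begin{equation}\label{eq: ratio}
\frac{\sum_w\dim(\Ps_w/\Is_w)\,t^w}{\sum_w\dim\Ps_w\,t^w}\leq\frac{k_0\,\pi_{k_0-1}}{\pi_{d/2}^2}+\frac{t^{k_0}}{1-t}\cdot\frac{t^{k_0-b}}{1-t^{k_0-b}}.
\end{equation}

Fix $0<\theta<1/3$ with $2/(1-3\theta)<2+\epsilon$. For small $\eta>0$, let $t=1-\eta$, define $\ell$ by $t^\ell=\eta$, and take
\[ d=2\lceil\ell\rceil,\qquad k_0=\lceil(1-\theta)\ell\rceil,\qquad b=\lfloor(1-3\theta)\ell\rfloor. \]
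As $\eta\to0$ we have $\ell\to\infty$ and $\ell\leq\eta^{-2}$. In particular, $0<b<k_0\leq d$ and $d/b\leq2+\epsilon$ for small $\eta$.

Since $t^{k_0}\leq\eta^{1-\theta}$ and $t^{k_0-b}\leq\eta^{2\theta}$, the second term in (\ref{eq: ratio}) is at most $\eta^\theta/(1-\eta^{2\theta})$. For the first term, we use $1-x\leq e^{-x}$, and $1-x\geq e^{-2x}$ for $0\leq x\leq1/2$. These give
\[ \pi_{k_0-1}\leq\exp(-t^{k_0}/\eta)\leq\exp(-t\eta^{-\theta}),\qquad \pi_{d/2}\geq\exp(-2t^{\ell}/\eta)=e^{-2}. \]
So the right-hand side of (\ref{eq: ratio}) tends to zero with $\eta$. Once it is less than $1/q$, the required inequality holds for at least one $w$.
\end{proof}

\subsection{The auxiliary polynomial}

\begin{proof}[Proof of Theorem \ref{thm: transcendental}]
Choose $b,k_0,d,w$ as in Proposition \ref{prop: count}, and write $a_i=\alpha_i/\beta_i$. Let $\psi_i$ be the automorphism of the differential $\Ss$-algebra $\Ss\{X,Y\}$ given by
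\[ \psi_i(X)=\beta_iX-\alpha_iY,\qquad\psi_i(Y)=\begin{cases}Y&\text{if }a_i\neq\infty,\\X&\text{if }a_i=\infty.\end{cases} \]
Both $\psi_i$ and its inverse preserve degrees and do not increase weights, so they preserve $\Ss\otimes_\Q\Ps_w$. By Proposition \ref{prop: count}, there is a non-zero element
\[ Q\in\bigcap_{i=1}^q\psi_i(\Ss\otimes_\Q\Is_w). \]
By Lemma \ref{lemma: non-vanishing} below, there is a non-zero polynomial $h\in K[z]$ such that $G=Q(hA,hB)\neq0$.

For each $i$, we can write $G$ as a finite sum
\[ G=\sum_lc_{il}\,Q_{il}(hU_{a_i},hV_i), \]
where $V_i\in\{A,B\}$, $c_{il}\in\Ss$, and each $Q_{il}$ lies in some $\Is_{k,w}$ with $k\geq k_0$. Let $e$ be the sum of the pole orders of all the $c_{il}$, so that $N(r,e)=o(T)$. By (\ref{eq: vanishing}),
\[ \ord G\geq b\,(\mu_{a_i}-1)^+-e. \]
For $Q_{il}\in\Is_{k,w}$, the inequality (\ref{eq: log derivative}) gives
\begin{align*}
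\log|Q_{il}(hU_{a_i},hV_i)|_r&\leq k\log|hU_{a_i}|_r+(d-k)\log|hV_i|_r+O(1)\\
&\leq d\,T-k\,m(r,a_i)+o(T).
\end{align*}
As $k\geq b$, we get $\log|G|_r\leq dT-b\,m(r,a_i)+o(T)$. We conclude by Lemma \ref{lemma: criterion} with $M=1$.
\end{proof}

It remains to prove the non-vanishing statement, which is the only step that uses the hypothesis on $f$.

\begin{lemma}\label{lemma: non-vanishing}
Assume that $f,f',f'',\dots$ are algebraically independent over $\Ss$, and let $Q\in\Ss\{X,Y\}$ be non-zero and homogeneous of positive degree. Then $Q(hA,hB)\neq0$ for some non-zero $h\in K[z]$.
\end{lemma}
\begin{proof}
Let $Z$ be a differential indeterminate. The polynomial $Q(XZ,Z)\in\Ss\{X,Z\}$ is non-zero, as one sees by substituting $X/Z$ for $X$. By the hypothesis on $f$, so is $Q(fZ,Z)\in\Ms\{Z\}$. Substituting $BZ$ for $Z$, we find that $Q(AZ,BZ)\neq0$.

Choose $x\in K$ at which the coefficients of $Q(AZ,BZ)$ are holomorphic and do not all vanish. Evaluating them at $x$ gives a non-zero polynomial over $K$ in finitely many derivatives of $Z$. Any finite jet at $x$ is the jet of a polynomial $h$, so we can choose $h$ with $Q(hA,hB)(x)\neq0$. Since $Q$ has no constant term, $h\neq0$.
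\end{proof}

\section{The second main theorem}

\subsection{Proof of the main results}
We define $E=\emptyset$ if $f,f',f'',\dots$ are algebraically independent over $\Ss$. Otherwise, we let $E$ be the set of ramified elements of $\Pro^1(\Ss)$.

\begin{thm}\label{thm: main}
The set $E$ is finite. In the situation of Section \ref{section: algebraic}, it is contained in $\Crit(f)\cup\{\infty\}$ and has at most $D^{n+1}+1$ elements. For all distinct $a_1,\dots,a_q\in\Pro^1(\Ss)\setminus E$ and all $\epsilon>0$, we have
\[ (q-2-\epsilon)\,T(r,f)\leq\sum_{i=1}^q\Nb(r,a_i) \]
for every sufficiently large $r$.
\end{thm}
\begin{proof}
As $\epsilon$ is arbitrary, it is enough to prove the inequality up to $o(T)$. If the derivatives of $f$ are algebraically independent over $\Ss$, this is Theorem \ref{thm: transcendental}. Otherwise, the statements about $E$ follow from Theorem \ref{thm: unramified} and Proposition \ref{prop: finitely many critical}. For $a\notin E$ and any fixed $M$, we then have
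\[ N(r,\min(\mu_a,M))\leq\Nb(r,a)+(M-1)\Nb_{\geq2}(r,a)=\Nb(r,a)+o(T). \]
The inequality now follows from Proposition \ref{prop: Steinmetz}.
\end{proof}

\begin{cor}\label{cor: defects}
Let $C=2+|E|$. For all distinct $a_1,\dots,a_q\in\Pro^1(\Ss)$,
\[ (q-C)\,T\leq\sum_{i=1}^q\Nb(r,a_i)+o(T). \]
Moreover,
\[ \sum_{a\in\Pro^1(\Ss)\setminus E}\Theta(a,f)\leq2,\qquad\sum_{a\in\Pro^1(\Ss)}\Theta(a,f)\leq C. \]
\end{cor}
\begin{proof}
Apply Theorem \ref{thm: main} to those $a_i$ that do not lie in $E$, and let $\epsilon$ tend to zero. This gives the first inequality, and it bounds every finite sum of defects outside $E$ by $2$. Finally, $0\leq\Theta(a,f)\leq1$ for all $a$ by (\ref{eq: FMT}).
\end{proof}

\subsection{The exceptional set}
We end with two illustrations of the set $\Crit(f)$.

\begin{example}
Let $x(u)$ be the Weierstrass $x$-coordinate of a Tate curve over $K$, viewed as a meromorphic function on $\mathbb{G}_m$. It is invariant under $u\mapsto u^{-1}$, so $x(u)=f(u+u^{-1})$ for a transcendental $f\in\Ms$. This function satisfies
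\[ (z^2-4)(f')^2=4(f-e_1)(f-e_2)(f-e_3) \]
with distinct $e_1,e_2,e_3\in K$. The equation $p_1=0$ forces $Y_1=0$, so $\Crit(f)\subset\{e_1,e_2,e_3\}$. Away from $z=\pm2$, the function $f$ takes each of the values $e_1,e_2,e_3,\infty$ with multiplicity two. Each of these values therefore satisfies $\Nb(r,a)\leq T/2+o(T)$. Adding any $q-4$ further constants, we see that no coefficient larger than $q-2$ can hold for all targets.
\end{example}

\begin{example}
Suppose that the minimal equation of $f$ has the form
\[ f^{(n)}=F(f,\dots,f^{(n-1)}), \]
where $F$ is a polynomial over $\Ss$. Then either $P_0(f)=0$ or $p_n$ is a unit of $\Cs$. In both cases $\Crit(f)=\emptyset$, and so $E\subset\{\infty\}$. If moreover $f$ is entire, or has only simple poles, then (\ref{eq: SMT}) holds for all distinct small targets.
\end{example}

\begin{thebibliography}{Yam04}

\bibitem[AP21]{AP21} T. T. H. An and N. V. Phuong. Non-Archimedean second main theorem sharing small functions. arXiv:2111.08917, 2021.

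\bibitem[Bos01]{Bos01} J.-B. Bost. Algebraic leaves of algebraic foliations over number fields. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 93, 161--221, 2001.

\bibitem[Bou90]{Bou90} A. Boutabaa. Th\'eorie de Nevanlinna $p$-adique. \emph{Manuscripta Math.} 67, 251--269, 1990.

\bibitem[Che09]{Che09} W. Cherry. Lectures on non-Archimedean function theory. arXiv:0909.4509, 2009.

\bibitem[Dem11]{Dem11} J.-P. Demailly. Holomorphic Morse inequalities and the Green--Griffiths--Lang conjecture. \emph{Pure Appl. Math. Q.} 7, 1165--1207, 2011.

\bibitem[DL84]{DL84} J. Denef and L. Lipshitz. Power series solutions of algebraic differential equations. \emph{Math. Ann.} 267, 213--238, 1984.

\bibitem[EL41]{EL41} P. Erd\H{o}s and J. Lehner. The distribution of the number of summands in the partitions of a positive integer. \emph{Duke Math. J.} 8, 335--345, 1941.

\bibitem[GG80]{GG80} M. Green and P. Griffiths. Two applications of algebraic geometry to entire holomorphic mappings. In \emph{The Chern Symposium 1979}, Springer, 41--74, 1980.

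\bibitem[Hei83]{Hei83} J. Heintz. Definability and fast quantifier elimination in algebraically closed fields. \emph{Theoret. Comput. Sci.} 24, 239--277, 1983.

\bibitem[HY00]{HY00} P.-C. Hu and C.-C. Yang. \emph{Meromorphic functions over non-Archimedean fields}. Mathematics and its Applications 522, Kluwer, 2000.

\bibitem[Hur89]{Hur89} A. Hurwitz. Sur le d\'eveloppement des fonctions satisfaisant \`a une \'equation diff\'erentielle alg\'ebrique. \emph{Ann. Sci. \'Ecole Norm. Sup.} (3) 6, 327--332, 1889.

\bibitem[Mah76]{Mah76} K. Mahler. \emph{Lectures on transcendental numbers}. Lecture Notes in Mathematics 546, Springer, 1976.

\bibitem[Nev29]{Nev29} R. Nevanlinna. \emph{Le th\'eor\`eme de Picard--Borel et la th\'eorie des fonctions m\'eromorphes}. Gauthier-Villars, 1929.

\bibitem[Osg85]{Osg85} C. F. Osgood. Sometimes effective Thue--Siegel--Roth--Schmidt--Nevanlinna bounds, or better. \emph{J. Number Theory} 21, 347--389, 1985.

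\bibitem[Ste86]{Ste86} N. Steinmetz. Eine Verallgemeinerung des zweiten Nevanlinnaschen Hauptsatzes. \emph{J. Reine Angew. Math.} 368, 134--141, 1986.

\bibitem[Yam04]{Yam04} K. Yamanoi. The second main theorem for small functions and related problems. \emph{Acta Math.} 192, 225--294, 2004.

\end{thebibliography}

\end{document}
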